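\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremnonum}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Prym--Torelli problem for cyclic covers of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

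\begin{abstract}
In this paper, we find all pairs $(g,d)$ for which every \'etale cyclic cover of degree $d$ of a hyperelliptic curve of genus $g$ is determined by its polarized Prym variety. For $d\geq 3$ there are exactly seven exceptions. We embed the covering curve in the square of one of its quotients, where the Prym variety determines its class and that class has negative self-intersection. It follows that the Prym map in genus two is injective if and only if $d\geq 6$. In particular, for $d=7$ it has degree one, and not degree ten as stated in the literature.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A curve can be recovered from its Jacobian, and the Prym--Torelli problem is the corresponding question for maps of curves: can we recover a cover from its Prym variety? For a general cover, the question can often be attacked infinitesimally. Statements that hold for every cover are harder to come by, and in the classical case of \'etale double covers the global statement is false.

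\subsection*{Historical Overview}

Let $\cR_{g,d}$ be the moduli space of connected \'etale cyclic covers of degree $d$ of curves of genus $g\geq 2$, and let $\cP_{g,d}$ be the map taking a cover to its polarized Prym variety. The map $\cP_{g,2}$ is generically injective for $g\geq 7$ \cite{FS}, but the tetragonal construction shows that it is never injective \cite{Don}. Bor\'owka and Shatsila \cite{BS26} recently proved generic injectivity for $g\geq 7$ and all $d\geq 3$, and they ask about global injectivity, which fails for $d=3$ by a construction of Faber \cite{Fab}.

Three of these maps have received special attention, because they are generically finite onto a whole moduli space of abelian varieties with an automorphism. Donagi and Smith \cite{DS} showed that $\cP_{6,2}$ has degree 27, and Faber \cite{Fab} showed that $\cP_{4,3}$ has degree 16. For the third, $\cP_{2,7}$, Lange and Ortega \cite[Theorem 1.1]{LO1} obtained degree 10 by adding local degrees along a degenerate fiber.

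Covers of hyperelliptic curves, which include all covers in genus two, carry an action of a dihedral group. Ries \cite{Rie} and Ortega \cite{Ort} used it to decompose the Prym variety into Jacobians, and Albano and Pirola \cite{AP} used it to find positive dimensional fibers for small $g$ and $d$. Generic injectivity for many primes $d$ was proved by theta duality in \cite{NOS,NOPS}. Bor\'owka, Naranjo, Ortega and Shatsila \cite{BNOS} then proved injectivity on the hyperelliptic locus when $d\geq 6$ is not a power of an odd prime, and obtained generic results for odd prime powers. Most recently, Shatsila \cite{Sha26} proved injectivity for primes $d\geq 5$ with $(d-1)(g-1)\geq 7$, and for $d=3$ and $g\geq 6$. For $d=4$ and $g\geq 3$, he had proved it on the component where the intermediate double cover is again hyperelliptic \cite{Sha25}. The global problem thus remained open for the higher powers of odd primes and for $d=4$, while $(g,d)=(2,7)$ was regarded as an exception.

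\subsection*{This paper}

We will give the complete answer.

\begin{theoremnonum}
Let $g\geq 2$ and $d\geq 3$. Every \'etale cyclic cover of degree $d$ of a hyperelliptic curve of genus $g$ is the only point in its fiber of $\cP_{g,d}$ if and only if $(g,d)$ is not one of
\[(2,3),\ (3,3),\ (4,3),\ (5,3),\ (2,4),\ (3,4),\ (2,5).\]
In particular, $\cP_{2,d}$ is injective if and only if $d\geq 6$.
\end{theoremnonum}

The new cases of injectivity are $d=p^n$ with $p$ an odd prime and $n\geq 2$, the degree $d=4$ with $g\geq 4$, and $(g,d)=(2,7)$. We also prove the failure for $(3,4)$; the other six failures were known. A single argument gives all of the positive cases, including the known ones. It also applies to every noncyclic abelian group of exponent greater than two, except for some $\ZZ/4\ZZ\times\ZZ/2\ZZ$-covers in genus two, which we leave open. The group $(\ZZ/3\ZZ)^2$ in genus two was treated in \cite{BS25}.

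We stress that the case $(2,7)$ contradicts \cite[Theorem 1.1]{LO1}, which is quoted in \cite{LO2,NOS,BNOS}. Our proof uses no degenerations, and we have not tried to locate the discrepancy in the local degree computation of \cite{LO1}. As a consequence of the corrected degree, genus two curves with a point of order seven form an open subset of a Hilbert modular threefold.

The first half of the argument, which recovers the dihedral group, a quotient curve $Y$ and an endomorphism of its Jacobian, follows \cite{NOS,BNOS,Sha26}. The new step is to replace theta duality by intersection theory on $Y\times Y$.

Section 1 fixes notation and recalls how the dihedral group is seen on the Prym variety. In section 2, we construct the rigid curves in $Y\times Y$ and deduce a criterion for a cover to be determined by its Prym variety. Section 3 counts fixed points in order to decide when the criterion applies, and section 4 constructs nontrivial fibers of $\cP_{3,4}$. These pieces are assembled in section 5.

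\section{Background}

\subsection{Jacobians and correspondences}

We work over $\CC$, and curves are smooth, connected and projective unless we say otherwise. The Jacobian of $X$ is $(JX,\Theta_X)$, and we identify it with its dual. A map $f$ of curves induces mutually dual homomorphisms $f_*=\Nm_f$ and $f^*$. Automorphisms act on Jacobians by pushforward, and this action is faithful in genus at least two.

\begin{theorem}[Torelli {\cite[Theorem 12.1]{Mil}}]
\label{torelli}
{\ \\}
If $X$ and $X'$ have genus at least two, then every isomorphism $(JX,\Theta_X)\to(JX',\Theta_{X'})$ is $\pm\psi_*$ for some isomorphism $\psi\colon X\to X'$.
\end{theorem}

\begin{proposition}[{\cite[11.4.3 and 12.3.1]{BL}}]
\label{doublecover}
{\ \\}
If $q\colon X\to Y$ is a ramified double cover, then $q^*\colon JY\to JX$ is injective, and it pulls the polarization $\Theta_X$ back to $2\Theta_Y$.
\end{proposition}

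A divisor on $Y\times Y$ has a \textit{bidegree}, given by its intersection numbers with the fibers of the two projections, and it induces an endomorphism of $JY$. For a curve embedded by $(a,b)\colon X\to Y\times Y$, these are $(\deg a,\deg b)$ and $b_*a^*$. A divisor inducing the zero endomorphism is linearly equivalent to a combination of fibers, and so we have

\begin{proposition}[{\cite[Theorem 11.5.1]{BL}}]
\label{corr}
{\ \\}
Two divisors on $Y\times Y$ that have the same bidegree and induce the same endomorphism of $JY$ are numerically equivalent.
\end{proposition}

\subsection{The Prym map}

By an \textit{abelian cover} we will mean a connected \'etale Galois cover $\pi\colon X\to C$ of a curve of genus $g\geq 2$, whose group $H$ is abelian of order $d\geq 2$. An isomorphism of covers is an isomorphism $X\to X'$ that conjugates $H$ onto $H'$. No generators are marked.

The Prym variety of $\pi$ is $P=(\ker\pi_*)^0$, with the polarization $\Xi=\Theta_X|_P$. We have
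\[g(X)-1=d(g-1)\quad\mbox{and}\quad\dim P=(d-1)(g-1).\]
The subvarieties $P$ and $\pi^*JC$ are complementary in $JX$. By \cite[Section 12.1]{BL}, addition $\pi^*JC\times P\to JX$ is an isogeny that pulls $\Theta_X$ back to the product of the restricted polarizations, and the kernel of the polarization $\Xi$ is $K(\Xi)=P\cap\pi^*JC$.

We will need the following known cases where $(P,\Xi)$ does not determine $\pi$.

\begin{proposition}[\cite{AP}, \cite{BNOS}, {\cite[Theorem 1.2]{Sha26}}]
\label{known}
{\ \\}
The restriction of $\cP_{g,d}$ to the covers of hyperelliptic curves has positive dimensional fibers if $(g,d)$ is $(2,3)$, $(3,3)$, $(4,3)$, $(2,4)$ or $(2,5)$. It has degree two if $(g,d)=(5,3)$.
\end{proposition}

For $d=2$, the restriction is not injective in any genus, by Mumford's description of these Prym varieties as products of hyperelliptic Jacobians \cite[Section 7]{Mum}.

\subsection{Covers of hyperelliptic curves}

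Suppose that $C$ is hyperelliptic. The hyperelliptic involution acts by $-1$ on $H_1(C,\ZZ)$, so it preserves the kernel of $H_1(C,\ZZ)\to H$. Hence it lifts to $X$, and every lift $\tau$ satisfies $\tau h\tau^{-1}=h^{-1}$ for all $h\in H$. Some lift fixes a point over a Weierstrass point, and this lift is an involution because $H$ acts freely. It follows that all of the lifts are involutions.

We call these lifts \textit{reflections}. Together with $H$ they form a group $G$ of order $2d$, with $X/G=\PP^1$. The number of fixed points of a reflection $\tau$ on $X$ will be denoted by $r(\tau)$.

The group $G$ is nonabelian exactly when $H$ has exponent greater than two. In that case, the elements of $G$ of order greater than two form the complement in $H$ of the proper subgroup $H[2]$, and so
\begin{equation}
\label{intrinsic}
H=\langle\, h\in G \mid h^2\neq 1\,\rangle.
\end{equation}

A reflection $\tau$ preserves $P$ and acts by $-1$ on $\pi^*JC$. Thus, if $q\colon X\to Y=X/\tau$ is the quotient map, then
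\begin{equation}
\label{inP}
q^*JY=(1+\tau_*)JX=(1+\tau_*)P\subset P.
\end{equation}

\subsection{Automorphisms of Prym varieties}

When $C$ is not hyperelliptic, we set $G=H$. In either case, let $\epsilon\colon G\to\{\pm1\}$ be the character with kernel $H$, and let $\Gamma(P,\Xi)$ be the group of automorphisms of $(P,\Xi)$ that are the identity on $K(\Xi)$. The next result is stated for cyclic covers in the papers cited. We recall their proof, to make it clear that it applies to abelian covers.

\begin{proposition}[{\cite[Proposition 2.1]{BNOS}, \cite[Proposition 2.1]{BS26}}]
\label{gamma}
{\ \\}
The map $a\mapsto\epsilon(a)a_*|_P$ is a surjective homomorphism $G\to\Gamma(P,\Xi)$. It is an isomorphism if $H$ has exponent greater than two.
\end{proposition}

\begin{proof}
For $a\in G$, the polarized automorphism $\epsilon(a)a_*$ of $JX$ is the identity on $\pi^*JC$. So it preserves $P$ and is the identity on $K(\Xi)$.

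Conversely, let $u\in\Gamma(P,\Xi)$. The automorphism $(1,u)$ of $\pi^*JC\times P$ fixes the kernel of addition, so it descends to an automorphism $\tilde u$ of $(JX,\Theta_X)$, and $\pi_*\tilde u=\pi_*$. By Theorem \ref{torelli}, $\tilde u=sa_*$ with $s=\pm1$ and $a\in\Aut(X)$. Then
\[\pi(ax)-\pi(ay)\sim s(\pi(x)-\pi(y))\]
for all $x,y\in X$. Distinct points of $C$ are not linearly equivalent, so $a$ descends to an automorphism of $C$, which acts by $s$ on $JC$. This automorphism is the identity if $s=1$, and is a hyperelliptic involution if $s=-1$. Hence $a\in G$ and $s=\epsilon(a)$.

Finally, if $a$ is in the kernel, then $a_*=\epsilon(a)$ on all of $JX$. If $\epsilon(a)=1$, then $a=1$. Otherwise, $a$ is a reflection which is central in $\Aut(X)$, and this forces $H=H[2]$.
\end{proof}

\section{Rigid correspondences}

Throughout this section, $\pi\colon X\to C$ is an abelian cover of a hyperelliptic curve, and its group $H$ has exponent greater than two. We fix a reflection $\tau$, with quotient map $q\colon X\to Y$. Objects attached to a second cover will carry a prime.

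\begin{define}[Adjacency correspondence]
{\ \\}
For $h\in H$ with $h^2\neq 1$, set
\[i_h=(q,qh)\colon X\to Y\times Y,\qquad D_h=i_h(X),\qquad \beta_h=q_*h_*q^*\colon JY\to JY.\]
\end{define}

If $h$ generates $H$, then a general fiber of $Y\to\PP^1$ is the set of vertices of a $d$-gon, and $D_h$ parameterizes the pairs of adjacent vertices. The endomorphisms $\beta_h$ are those of \cite{Rie,Ort,Ell}. Curves of this kind, and their self-intersections, were also studied by S\'aez \cite{Sae}, whose interest is in the positive case.

Since $q^*q_*=1+\tau_*$ and $\tau h=h^{-1}\tau$, we have
\begin{equation}
\label{beta}
q^*\beta_h=(1+\tau_*)h_*q^*=(h_*+h_*^{-1})q^*.
\end{equation}

\begin{lemma}
\label{adjacency}
{\ \\}
Let $h\in H$ with $h^2\neq 1$. Then
\begin{enumerate}
 \item $i_h$ is a closed embedding, and $D_h$ has bidegree $(2,2)$ and induces $\beta_h$;
 \item exchanging the factors of $Y\times Y$ preserves $D_h$ and acts on $X$ as $\tau h$;
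 \item $D_h^2=2\big(r(\tau)-d(g-1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
 \item The maps $q$ and $qh$ are the quotients by the involutions $\tau$ and $h^{-1}\tau h=\tau h^2$. If $i_h(x)=i_h(y)$ with $x\neq y$, then $y=\tau x=\tau h^2x$. If the differential of $i_h$ vanishes at $x$, then $x=\tau x=\tau h^2x$. In both cases $h^2$ fixes $x$, which is impossible because $H$ acts freely. The remaining claims follow from the definitions.
 \item As $q\tau=q$ and $h\tau h=\tau$, we have $i_h(\tau hx)=(q(hx),q(x))$.
 \item The Hurwitz formula for $q$ reads $2\deg K_Y=\deg K_X-r(\tau)$. By (1), we get $K_{Y\times Y}\cdot D_h=4\deg K_Y=2\deg K_X-2r(\tau)$. Adjunction now gives
 \[D_h^2=\deg K_X-K_{Y\times Y}\cdot D_h=2r(\tau)-\deg K_X,\]
 and $\deg K_X=2d(g-1)$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
\label{seven}
{\ \\}
Let $(g,d)=(2,7)$. Then $X$ has genus eight, $\tau$ has one fixed point over each of the six Weierstrass points, and $Y$ has genus three. So $K_{Y\times Y}\cdot D_h=16$ and $D_h^2=14-16=-2$.
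\end{example}

An irreducible curve of negative self-intersection is the only irreducible curve in its numerical class. This lets us recover $X$, together with its symmetries, from an endomorphism of $JY$.

\begin{proposition}
\label{rigid}
{\ \\}
Let $(\pi,\tau,h)$ and $(\pi',\tau',h')$ be as above, and assume that $r(\tau)<d(g-1)$. Let $\psi\colon Y\to Y'$ be an isomorphism with $\psi_*\beta_h=\beta_{h'}\psi_*$. Then there is an isomorphism $f\colon X\to X'$ with
\[q'f=\psi q,\qquad f\tau=\tau'f,\qquad fh=h'f.\]
\end{proposition}

\begin{proof}
We identify $Y'$ with $Y$ by $\psi$. By Lemma \ref{adjacency}(1) and Proposition \ref{corr}, the irreducible curves $D_h$ and $D_{h'}$ are numerically equivalent. Then Lemma \ref{adjacency}(3) gives $D_h\cdot D_{h'}=D_h^2<0$, and so $D_h=D_{h'}$.

Set $f=i_{h'}^{-1}i_h$. Comparing the first projections gives $q'f=q$, and hence $f\tau=\tau'f$. By Lemma \ref{adjacency}(2), we also have $f\tau h=\tau'h'f$. Together, these imply that $fh=h'f$.
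\end{proof}

Now we check that the Prym variety supplies the input for this proposition.

\begin{theorem}
\label{criterion}
{\ \\}
Let $\pi$ be an abelian cover of degree $d$ of a hyperelliptic curve of genus $g$, whose group has exponent greater than two. Suppose that some reflection $\tau$ satisfies
\begin{equation}
\label{inequality}
0<r(\tau)<d(g-1).
\end{equation}
Then every abelian cover $\pi'$ with $(P',\Xi')\cong(P,\Xi)$ is isomorphic to $\pi$.
\end{theorem}

\begin{proof}
Let $\varphi\colon(P,\Xi)\to(P',\Xi')$ be an isomorphism. We begin by matching the groups. By Proposition \ref{gamma}, the group $G'$ surjects onto $\Gamma(P',\Xi')\cong\Gamma(P,\Xi)\cong G$, which is nonabelian. So $C'$ is hyperelliptic and $H'$ has exponent greater than two. By the same proposition, conjugation by $\varphi$ defines an isomorphism $G\to G'$, which we write as $a\mapsto a'$. It takes $H$ to $H'$ by \eqref{intrinsic}. Thus $\epsilon(a)=\epsilon'(a')$, and
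\begin{equation}
\label{equivariant}
\varphi a_*=a'_*\varphi\quad\mbox{on }P,\mbox{ for all }a\in G.
\end{equation}
In particular $d'=d$. Then $\dim P'=\dim P$ gives $g'=g$, and so $g(X')=g(X)$.

Next we match the quotients $Y=X/\tau$ and $Y'=X'/\tau'$. By \eqref{inP} and \eqref{equivariant}, $\varphi$ takes $q^*JY$ onto $q'^*JY'$, so $Y$ and $Y'$ have the same genus. The Hurwitz formula
\[4(g(Y)-1)=2d(g-1)-r(\tau)\]
shows that this genus is at least two, and its analogue for $Y'$ shows that $r(\tau')=r(\tau)>0$. By Proposition \ref{doublecover}, $\varphi$ induces an isomorphism $JY\to JY'$ that takes $2\Theta_Y$ to $2\Theta_{Y'}$, and hence $\Theta_Y$ to $\Theta_{Y'}$. We may replace $\varphi$ by $-\varphi$ without affecting \eqref{equivariant}. So Theorem \ref{torelli} provides an isomorphism $\psi\colon Y\to Y'$ with $\varphi q^*=q'^*\psi_*$.

Let $h\in H$ with $h^2\neq 1$. Using \eqref{beta} and \eqref{equivariant}, we compute
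\[q'^*\psi_*\beta_h=\varphi(h_*+h_*^{-1})q^*=(h'_*+(h'_*)^{-1})q'^*\psi_*=q'^*\beta_{h'}\psi_*.\]
As $q'^*$ is injective, Proposition \ref{rigid} applies. It gives an isomorphism $f_h\colon X\to X'$ lying over $\psi$, with $f_hhf_h^{-1}=h'$.

Fix one of these isomorphisms and call it $f$. There are only two isomorphisms over $\psi$, so for every $h$ we have $f=f_h$ or $f=\tau'f_h$. Hence $fhf^{-1}=(h')^{\pm1}$ whenever $h^2\neq 1$. By \eqref{intrinsic}, $f$ conjugates $H$ onto $H'$, and so it is an isomorphism of covers.
\end{proof}

\section{Fixed points of reflections}

We keep the assumptions of the previous section, and look for reflections satisfying \eqref{inequality}. Let $H^2\subset H$ be the subgroup of squares, and write
\[m=|H^2|\geq 2,\qquad 2^k=|H[2]|=|H/H^2|,\]
so that $d=2^km$ and $G/H^2\cong(\ZZ/2\ZZ)^{k+1}$.

The formula $h^{-1}\tau h=\tau h^2$ shows that the conjugacy classes of reflections are the $2^k$ cosets of $H^2$ in $G\setminus H$. It also shows that the centralizer of $\tau$ is $\langle\tau\rangle\times H[2]$. Over each of the $2g+2$ branch points of $X\to\PP^1$, the stabilizers have order two, and their generators form one conjugacy class of reflections. Let $n_c$ be the number of branch points at which this class is $c$.

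\begin{lemma}
\label{count}
{\ \\}
\begin{enumerate}
 \item If $\tau\in c$, then $r(\tau)=2^kn_c$.
 \item At least $k+1$ of the numbers $n_c$ are positive.
 \item If $k=1$, then both of the numbers $n_c$ are even.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed points of $\tau$ lie over the branch points of class $c$. The fiber over such a point is the $G$-set $G/\langle\tau\rangle$. The number of its points fixed by $\tau$ is half the order of the centralizer, which is $2^k$. This proves (1).

The local monodromies generate $G$ and have product one. So the classes with $n_c>0$ generate $G/H^2\cong(\ZZ/2\ZZ)^{k+1}$, which proves (2), and they satisfy $\prod c^{n_c}=1$ in this group. If $k=1$, then the two classes are a basis, and (3) follows.
\end{proof}

\begin{proposition}
\label{numerics}
{\ \\}
There is a reflection satisfying \eqref{inequality}, except possibly in the following cases:
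\begin{itemize}
 \item $H=\ZZ/3\ZZ$ and $g\leq 5$;
 \item $H=\ZZ/4\ZZ$ and $g\leq 3$;
 \item $H=\ZZ/5\ZZ$ or $H=\ZZ/4\ZZ\times\ZZ/2\ZZ$, and $g=2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $n$ be the smallest positive value of $n_c$. By Lemma \ref{count}(1), we need $n<m(g-1)$.

If $k=0$, then $m=d$ is odd and $n=2g+2$. The inequality becomes $(d-2)(g-1)>4$. This fails only for $d=3$ and $g\leq 5$, and for $d=5$ and $g=2$.

If $k=1$, then $n$ is even and at most $g+1$. Thus $n=2$ when $g=2$, and in every genus $n\leq 2(g-1)$, with strict inequality when $g\geq 4$. So the required inequality can fail only if $m=2$ and $g\leq 3$, and then $H=\ZZ/4\ZZ$.

If $k\geq 2$, then
\[n\leq\frac{2g+2}{k+1}\leq\frac{2g+2}{3}\leq 2(g-1)\leq m(g-1).\]
Equality throughout forces $k=g=m=2$, and then $H=\ZZ/4\ZZ\times\ZZ/2\ZZ$.
\end{proof}

\section{Degree four in genus three}

The only cyclic case in Proposition \ref{numerics} that is not settled by Proposition \ref{known} is $(g,d)=(3,4)$. Here, if both of the $n_c$ are four, then $D_h^2=0$. The curve $D_h$ then moves in a family of adjacency correspondences, and we will show that its members have isomorphic Prym varieties in pairs.

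First we need a way to recognize isomorphic Prym varieties. The following is a variant of the decompositions in \cite{Rie,Ort}.

\begin{lemma}
\label{assemble}
{\ \\}
Let $\pi$ be a cyclic cover of a hyperelliptic curve, with $H=\langle\sigma\rangle$. Suppose that the reflections $\tau$ and $\tau\sigma$ both have fixed points, and let $q\colon X\to Y$ and $p\colon X\to Z$ be the quotients by them. Then $(P,\Xi)$ is determined by $(JY,\Theta_Y)$, $(JZ,\Theta_Z)$ and the homomorphism $\mu=q_*p^*\colon JZ\to JY$.
\end{lemma}

\begin{proof}
Let $N=(q_*,p_*)\colon JX\to JY\times JZ$. As $q^*$ and $p^*$ are injective, $\ker N$ consists of the points on which both $\tau$ and $\tau\sigma$ act by $-1$. So it contains $\pi^*JC$, and its points are fixed by $\sigma$. A line bundle that is invariant under a cyclic group can be linearized, and if the action is free, it then descends. Hence $\ker N=\pi^*JC$.

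Thus $N$ embeds $JX/\pi^*JC$, which is the dual of $P$, into $JY\times JZ$. Dually, $S=q^*+p^*\colon JY\times JZ\to P$ is surjective with connected kernel. The pullback $S^*\Xi$ corresponds to the symmetric endomorphism
\[NS=\left(\begin{array}{cc}2&\mu\\ \mu^\vee&2\end{array}\right).\]
Since $N|_P$ has finite kernel, $\ker S=(\ker NS)^0$. So this matrix determines both the quotient $P$ and its polarization.
\end{proof}

The curves $Y$ and $Z$ below are related by the bigonal construction \cite{Pan,Don}, in the situation of bielliptic curves of genus three studied by Barth \cite{Bar}.

\begin{proposition}
\label{threefour}
{\ \\}
There are nonisomorphic \'etale cyclic covers of degree four of hyperelliptic curves of genus three whose polarized Prym varieties are isomorphic.
\end{proposition}

\begin{proof}
Fix a curve $E$ of genus one and a general divisor $B=b_1+b_2+b_3+b_4$ on it, so that no nontrivial automorphism of the curve $E$ preserves $B$. Let $e\colon Y\to E$ be a double cover branched along $B$. Then $Y$ has genus three. It is not hyperelliptic, since a hyperelliptic involution would descend to a nontrivial automorphism of $(E,B)$.

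Let $L\in\Pic^2E$ be different from all $\cO_E(b_i+b_j)$ with $i\leq j$, and let $\ell\colon E\to\PP^1$ be the map it defines. The monodromy of $\ell e$ preserves a partition of the four sheets into two pairs, so it lies in a dihedral group of order eight. Over the four points of $\ell(B)$ the local monodromy is a transposition. Over the four branch points of $\ell$ it is a double transposition exchanging the pairs. These are the two classes of reflections of a square. So the Galois closure $X_L\to\PP^1$ has the whole dihedral group $G$ as its Galois group, and the rotation subgroup $\langle\sigma\rangle$ acts freely. We obtain an \'etale cyclic cover $\pi_L\colon X_L\to C_L$ of degree four, where $C_L$ is a double cover of $\PP^1$ with eight branch points.

Here $Y=X_L/\tau$ for a reflection $\tau$ of the first class, and $E=X_L/\langle\tau,\sigma^2\rangle$. Set
\[Z_L=X_L/\tau\sigma,\qquad F_L=X_L/\langle\tau\sigma,\sigma^2\rangle.\]
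The curve $F_L$ is the double cover of $\PP^1$ branched along $\ell(B)$.

Over a general point of $\PP^1$, the curve $D_\sigma$ consists of the eight ordered pairs of sheets that lie over different points of $E$. So, by Lemma \ref{adjacency}(2), $Z_L$ is the normalization of the possibly singular curve
\[W_L=\{D\in\Sym^2Y\mid e_*D\in|L|\}.\]
The homomorphism $\mu_L\colon JZ_L\to JY$ of Lemma \ref{assemble} is the one induced by the map $Z_L\to\Sym^2Y\to\Pic^2Y$.

As $Y$ is a smooth plane quartic, residuation in $|K_Y|$ is an involution of $\Sym^2Y$. The ramification divisor of $e$ is canonical, so $e_*K_Y\sim B$. Therefore residuation takes $W_L$ onto $W_{L'}$, where $L'=\cO_E(B)\otimes L^{-1}$. For general $L$, the cover $\pi_{L'}$ is also defined, and we get an isomorphism $s\colon Z_L\to Z_{L'}$ with $\mu_{L'}s_*=-\mu_L$. Then $-s_*$ is an isomorphism of polarized Jacobians that identifies $\mu_L$ with $\mu_{L'}$. By Lemma \ref{assemble}, the covers $\pi_L$ and $\pi_{L'}$ have isomorphic polarized Prym varieties.

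It remains to see that these covers are distinct for general $L$. An isomorphism between them conjugates $G$ onto $G'$ and $\sigma^2$ to $\sigma'^2$. After composing with an element of $G'$, we may assume that it conjugates $\tau$ to $\tau'$ or to $\tau'\sigma'$.

In the first case, it induces an automorphism of $(E,B)$ taking $L$ to $L'$. This automorphism is the identity, so $L^2\cong\cO_E(B)$, which holds for only four $L$.

In the second case, it induces an isomorphism $E\cong F_{L'}$. We have $b_1+b_2\not\sim b_3+b_4$, because $(E,B)$ has no involution. So, as $L'$ tends to $\cO_E(b_1+b_2)$, exactly two of the four branch points of $F_{L'}$ come together. Hence the $j$-invariant of $F_{L'}$ is not constant, and this case also occurs for only finitely many $L$.
\end{proof}

\section{The Prym--Torelli theorem}

We can now put the preceding sections together.

\begin{theorem}
\label{main}
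{\ \\}
Let $g\geq 2$.
\begin{enumerate}
 \item Let $d\geq 3$. If $(g,d)$ is not one of
 \[(2,3),\ (3,3),\ (4,3),\ (5,3),\ (2,4),\ (3,4),\ (2,5),\]
 then every \'etale cyclic cover of degree $d$ of a hyperelliptic curve of genus $g$ is determined, among all abelian covers, by its polarized Prym variety. For these seven pairs, $\cP_{g,d}$ is not injective on the covers of hyperelliptic curves.
 \item Let $H$ be a noncyclic abelian group of exponent greater than two, with $(g,H)\neq(2,\ZZ/4\ZZ\times\ZZ/2\ZZ)$. Then every connected \'etale $H$-cover of a hyperelliptic curve of genus $g$ is determined, among all abelian covers, by its polarized Prym variety.
\end{enumerate}
\end{theorem}

\begin{proof}
Outside of the listed cases, Proposition \ref{numerics} provides a reflection to which Theorem \ref{criterion} applies. The failure of injectivity is Proposition \ref{threefour} for $(3,4)$, and Proposition \ref{known} for the other six pairs.
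\end{proof}

Every curve of genus two is hyperelliptic, and $\cP_{2,2}$ maps a threefold to a curve, so we obtain

\begin{corollary}
\label{genustwo}
{\ \\}
The Prym map $\cP_{2,d}$ is injective if and only if $d\geq 6$. In particular, $\cP_{2,7}$ has degree one onto its image.
\end{corollary}

In \cite{LO1}, the target of the Prym map also records the action of the group of order seven. This does not explain the difference in degree, since a map that is injective after forgetting the action was already injective.

Degree seven has a further consequence. Let $F=\QQ(\zeta_7+\zeta_7^{-1})$, with ring of integers $\cO_F=\ZZ[\zeta_7+\zeta_7^{-1}]$. Let $\cH_F$ be the Hilbert modular threefold that parameterizes principally polarized abelian threefolds with an action of $\cO_F$ by symmetric endomorphisms. It is an irreducible normal variety \cite[Chapter IX]{vdG}.

Let $\cR'_{2,7}$ be the irreducible threefold of genus two curves with a point of order seven on the Jacobian. Equivalently, it parameterizes the covers in $\cR_{2,7}$ together with a generator $\sigma$ of $H$. As $1+\sigma_*+\cdots+\sigma_*^6$ vanishes on $P$, formulas \eqref{inP} and \eqref{beta} show that $\zeta_7+\zeta_7^{-1}\mapsto\beta_\sigma$ defines an action of $\cO_F$ on $JY$ by symmetric endomorphisms. This is the family of Jacobians with real multiplication found in \cite{Ell}; see also \cite{LO2}. All reflections are conjugate under $H$, so the choice of $\tau$ does not matter, and we get a morphism $\cR'_{2,7}\to\cH_F$.

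\begin{corollary}
\label{hilbert}
{\ \\}
The morphism $\cR'_{2,7}\to\cH_F$ is an open immersion.
\end{corollary}

\begin{proof}
An isomorphism $(JY,\Theta_Y,\beta_\sigma)\to(JY',\Theta_{Y'},\beta_{\sigma'})$ is $\pm\psi_*$ by Theorem \ref{torelli}, and then $\psi_*\beta_\sigma=\beta_{\sigma'}\psi_*$. By Example \ref{seven} and Proposition \ref{rigid}, we have $(X,\sigma)\cong(X',\sigma')$. So the morphism is injective, and as both varieties are irreducible threefolds, it is birational. The target is normal, and Zariski's main theorem finishes the proof.
\end{proof}

\end{document}
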